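\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[On Higuchi's inner product]{On Higuchi's inner product for absolutely convergent states in de Sitter gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{de Sitter group, group averaging, graviton, non-tempered representation}
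\subjclass{22E43, 22E46, 83C45}

\begin{abstract}
D. Marolf and X. Yu recently proved that group averaging on $D$-dimensional de Sitter space is positive on Fock states of total weight greater than $D-1$. They also found lighter states on which it converges absolutely and is negative. We determine, in every dimension $D\geq4$, which free theories containing the graviton have such states. Pure linearised gravity has them if and only if $D\geq 6$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $D=d+1\geq4$, let $G=\mathrm{Spin}_0(d+1,1)$ be the de Sitter group and let $K=\mathrm{Spin}(d+1)$. A \textbf{species} is a non-trivial, irreducible, unitary representation $\pi$ of $G$. We write $V$ for its space of $K$-finite vectors. Its \textbf{weight} $\Delta(\pi)>0$ is the exponential rate at which its $K$-finite matrix coefficients decay along boosts.

A \textbf{theory} is a finite family of species $\pi_i$. Its space of \textbf{states} is the algebraic tensor product of the symmetric algebras of the tensorial $V_i$ and the exterior algebras of the spinorial $V_i$. Fixing the number of particles of each species gives a \textbf{sector}, whose weight is the sum of the weights of its particles. Let $U$ be the unitary representation of $G$ on the Fock completion.

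To impose the constraints of perturbative gravity on de Sitter space, A. Higuchi \cite{Hig} proposed to replace the squared Fock norm by
\[
\eta(v):=\int_G\langle U(g)v,v\rangle\,dg ,
\]
and he checked positivity for gravitons when $D=4$. We call a state $v$ \textbf{convergent} if this integral converges absolutely, and a \textbf{ghost} if, in addition, $\eta(v)<0$. D. Giulini and D. Marolf \cite{GM} showed that on an invariant space of convergent states on which $\eta\neq0$, every inner product compatible with the observables is a multiple of $\eta$. They also pointed out that the positivity of $\eta$ was unknown.

\begin{prob}\label{problem}
For which theories is $\eta(v)\geq0$ for every convergent state $v$?
\end{prob}

All states in a sector of weight greater than $d$ are convergent; compare \cite{MM}. For those sectors the question was answered recently.

\begin{thm}[Marolf--Yu \cite{MY}]\label{MY}
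Let $\pi_1,\dots,\pi_n$ be species with $\sum_i\Delta(\pi_i)>d$. Then $\eta(v)\geq0$ for every $v\in V_1\otimes\dots\otimes V_n$.
\end{thm}

Sectors of smaller weight can still contain convergent states, and the same article gives examples in which these have negative norm. Here we solve Problem \ref{problem} for all theories which contain gravity (Theorem \ref{main2}).

\begin{thm}\label{main}
Consider a theory containing the graviton.
\begin{enumerate}
\item Let $D=4$. There is no ghost if and only if either every species is tempered, or every species is a discrete series or a complementary series of weight greater than $1$.
\item Let $D=5$. There is no ghost if and only if every species is tempered.
\item Let $D\geq6$. There is a ghost consisting of gravitons only. If $D$ is even, it can be chosen in a single sector. If $D\equiv2\pmod 4$, it can be chosen in the two-graviton sector.
\end{enumerate}
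\end{thm}

Some of these ghosts are superpositions of two sectors whose divergences cancel. In four dimensions we also solve the problem when such superpositions are disallowed (Theorem \ref{sector2}). Masses are in units of the Hubble constant.

\begin{thm}\label{sector}
Let $D=4$. Some sector contains a ghost if and only if one of the species is a scalar field with $m^2<2$. This includes the massless and tachyonic scalars of the exceptional series.
\end{thm}

\begin{rem}
The existence of ghosts is due to \cite{MY}, and we claim no priority for the case of light scalars (Proposition \ref{light}). To our knowledge, the two classifications and the graviton ghosts are new. For odd $D\geq7$ we do not decide whether pure gravity has a ghost within a single sector.
\end{rem}

Let us describe the method. The integral of a matrix coefficient over a ball of radius $r$ in $G$ has an asymptotic expansion in $r$. A polynomial in the Casimir operator removes its exponentially growing terms, a device familiar from the regularisation of theta integrals \cite{KR}. In the cases we need, what remains is $\beta r+\kappa+o(1)$. A ghost appears if $\beta=0$ and $\kappa<0$, and also if $\beta$ takes opposite signs in two sectors.

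For two identical particles, a Maass--Selberg computation expresses $\beta$ and $\kappa$ through Harish-Chandra's $\cc$-function. Regularised Schur integrals of this kind were studied by Qiu \cite{Qiu}. When $D\geq7$ and $D\not\equiv2\pmod4$, we also need sectors with an odd number of gravitons, close to $d/2$. For these we compute a matrix coefficient of the graviton and use a suitably chosen cubic invariant of the Weyl tensor.

To exclude ghosts when $D=4$, we show that $\kappa$ vanishes whenever $\beta$ does in the relevant two-particle sectors. This uses Casselman's Frobenius reciprocity to obtain the $\g$-invariance of an asymptotic form, as Aubert and La Rosa \cite{AL} do for tempered representations.

\medskip
\textbf{Section \ref{sec2}:} We recall the unitary dual of $G$ and the expansions of matrix coefficients, and we evaluate the $\cc$-function.

\textbf{Section \ref{sec3}:} We establish the two criteria for ghosts and find the signs of $\beta$ and $\kappa$.

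\textbf{Section \ref{sec4}:} We combine these results with Theorem \ref{MY} to prove Theorems \ref{sector} and \ref{main}.

\section{Recollections on the de Sitter Group}\label{sec2}

Let $\N=\{0,1,2,\dots\}$. Let $\varepsilon_0,\dots,\varepsilon_d$ be the standard basis of $\R^{d+1}$, and let $a_t=\exp tH$ be the boost of rapidity $t$ in the direction $\varepsilon_0$. Its centraliser in $K$ is $M=\mathrm{Spin}(d)$. Let $\mathfrak n$ be the $1$-eigenspace of $\operatorname{ad}H$. For $g=k'a_tk$ with $t\geq0$ we take $dg=\sinh^dt\,dk'\,dt\,dk$, where $K$ has volume $1$. The $K$-average of a vector $v$ is denoted $v^K$. Throughout,
\[
x:=\cosh t,\qquad y:=\tanh^2t=1-x^{-2}.
\]
The Casimir element $\Omega$ is normalised to act on $K$-bi-invariant functions by
\[
L:=\partial_t^2+d\coth t\,\partial_t .
\]

Let $I(\sigma,\nu)$ be the principal series attached to $\sigma\in\widehat M$ and $\nu\in\mathbb C$, normalised to be unitary for imaginary $\nu$. Its $K$-types have multiplicity one. A partition $Y=(Y_1,\dots,Y_p)$ with $p$ non-zero parts and $2p<d$ defines an irreducible representation $\sigma_Y$ of $M$ on traceless tensors.

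\begin{thm}\label{dual}
The species are the following.
\begin{enumerate}
\item The discrete series, which exist for odd $d$. They have no non-zero $K$-fixed vector, and their weight is at least $2$ when $d=3$.
\item The irreducible constituents of $I(\sigma,\nu)$ with $\nu$ imaginary. They have weight $d/2$.
\item The Langlands quotients $\pi(Y,\Delta)$ of $I(\sigma_Y,d/2-\Delta)$, where $p\leq\Delta<d/2$ and $\Delta>0$. They have weight $\Delta$.
\end{enumerate}
The tempered species are those in (1) and (2).
\end{thm}
\begin{proof}
See \cite{Hir,BB}, and \cite{Dix} for $d=3$.
\end{proof}

We call $\pi(Y,\Delta)$ \textbf{complementary} if $\Delta>p$ and \textbf{exceptional} if $\Delta=p$. For the dictionary with fields, see \cite{Hin}. The graviton consists of two discrete series if $d=3$. It is the principal series with $M$-type $(2,2)$ and $\nu=0$ if $d=4$, and it is $\pi((2,2),2)$ if $d\geq5$. When $d=3$, the scalar fields with $m^2<2$ are the $\pi(\emptyset,\Delta)$ with $\Delta<1$, for which $m^2=\Delta(3-\Delta)$, and the $\pi((j),1)$ with $j\geq1$, for which $m^2=-(j-1)(j+2)$.

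\begin{thm}\label{expansion}
Let $\pi$ be a species which is a subquotient of $I(\sigma,\nu)$, and let $v,w\in V$. For large $t$ there is a convergent, termwise differentiable expansion
\[
\langle\pi(a_t)v,w\rangle=\sum_{a,k}c_{a,k}(v,w)\,t^ke^{-at},\qquad a\in d/2\pm\nu+\N,
\]
with $k\in\N$ bounded. If $2\nu\notin\mathbb Z$, only $k=0$ occurs.
\end{thm}
\begin{proof}
See \cite[Chapter VIII]{Knapp}. The statements on $a$ and $k$ follow for generic $\nu$ from the expansion of Eisenstein integrals \cite[Section 9.1]{War}. They follow for all $\nu$ from Cauchy's formula, as in the proof of Proposition \ref{MS} below.
\end{proof}

The numbers $a$ which occur are called \textbf{exponents}. For real $\lambda$, the spherical function of $I(1,i\lambda)$ has the exponent $d/2-i\lambda$. The spherical function of $\pi(\emptyset,\Delta)$ is
\begin{equation}\label{spherical}
\varphi_\Delta(t)=x^{-\Delta}\,{}_2F_1\Bigl(\frac\Delta2,\frac{\Delta+1}2;\frac{d+1}2;y\Bigr).
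\end{equation}

Now fix $Y$ with $2p<d$ and put $\sigma=\sigma_Y$. Let $(\tau,E)$ be the representation of $\mathrm O(d+1)$ on traceless tensors of symmetry $Y$. It is irreducible under $K$. Its restriction to $M$ is multiplicity-free, with real constituents, and contains $\sigma$ as the space of tensors on $\varepsilon_0^\perp$. Let $P$ be the orthogonal projection onto this subspace.

Let $A_z(t)\in\operatorname{End}_M(E)$ be the compression of the action of $a_t$ on $I(\sigma,z)$ to the $K$-type $\tau$. It is a symmetric matrix, entire and even in $z$, and real for real $z$. For $z=d/2-\Delta$ it is also the compression of $\pi(Y,\Delta)(a_t)$ to its minimal $K$-type $\tau$. Let $Z_i\in\operatorname{End}(E)$ generate the rotations in the plane of $\varepsilon_0$ and $\varepsilon_i$, and let $C_M$ be the non-negative Casimir operator of $M$.

\begin{thm}\label{HC}
The function $A=A_z$ satisfies
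\begin{equation}\label{radial}
LA+\frac1{\sinh^2t}\sum_{i=1}^d\bigl(Z_i^2A+AZ_i^2-2xZ_iAZ_i\bigr)+C_MA=\Bigl(z^2-\frac{d^2}4+C_M(\sigma)\Bigr)A .
\end{equation}
For $z$ outside a locally finite set, this equation has a unique solution
\[
\Phi_z(t)=e^{(z-d/2)t}\sum_{j\geq0}\Gamma_j(z)e^{-jt},\qquad \Gamma_0=P,\quad\Gamma_j(z)\in\operatorname{End}_M(E).
\]
The $\Gamma_j$ are rational, and the series converges uniformly for large $t$, locally uniformly in $z$. There is a meromorphic function $\cc$ such that
\[
A_z=\cc(z)\Phi_z+\cc(-z)\Phi_{-z}.
\]
For every $z$ with $\operatorname{Re}z>0$,
\[
\lim_{t\to\infty}e^{(d/2-z)t}A_z(t)=\cc(z)P=C\int_{\R^d}(1+|\xi|^2)^{-z-d/2}\,P\,\tau(k_\xi)^{-1}\,d\xi .
\]
Here $C>0$ is independent of $z$, and $k_\xi$ is the Iwasawa $K$-component of $\xi\in\R^d\cong\overline N$.
\end{thm}
\begin{proof}
This is Harish-Chandra's expansion; see \cite[Section 9.1]{War}.
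\end{proof}

The next formula is a special case of \cite{EKM}. We include the computation because its signs are essential for us.

\begin{lem}\label{cfunction}
Put $\ell_i:=Y_i+d/2-i$. For some constant $C'>0$,
\[
\cc(z)=\frac{C'\,\Gamma(z)}{\Gamma(z+d/2-p)\prod_{i=1}^p(z+\ell_i)} .
\]
\end{lem}
\begin{proof}
The compression of $k_\xi^{\pm1}$ to $\varepsilon_0^\perp$ is $1-2\xi\xi^{T}/(1+|\xi|^2)$. Put $q_i=1+\sum_{j>2i}\xi_j^2$, and let $\omega_i$ be the exterior product of the vectors $(\varepsilon_{2j-1}+\sqrt{-1}\,\varepsilon_{2j})/\sqrt2$ with $1\leq j\leq i$. Then $\langle k_\xi^{-1}\omega_i,\omega_i\rangle=q_i/q_0$. Evaluating on the highest weight vector $\bigotimes_i\omega_i^{\otimes(Y_i-Y_{i+1})}$ of $\sigma$, where $Y_{p+1}=0$, gives
\[
\cc(z)=C\int_{\R^d}q_0^{-z-d/2-Y_1}\prod_{i=1}^pq_i^{Y_i-Y_{i+1}}\,d\xi .
\]
Integrate successively over $(\xi_{2i-1},\xi_{2i})$ for $i=1,\dots,p$. The $i$-th step produces the factor $\pi/(z+\ell_i)$. The remaining integral, of $q_p^{-z-d/2+p}$ over $\R^{d-2p}$, equals $\pi^{d/2-p}\Gamma(z)/\Gamma(z+d/2-p)$.
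\end{proof}

\begin{lem}\label{Frobenius}
Let $W$ be a $(\g,K)$-module. Let $\ell$ be an $M$-invariant linear form on $W$ with $\ell(\mathfrak nW)=0$ and $\ell(Hw)=d\,\ell(w)$ for all $w$. Then $w\mapsto\ell(w^K)$ vanishes on $\g W$.
\end{lem}
\begin{proof}
By Casselman's Frobenius reciprocity \cite[Lemma 3.8.2]{Wal}, the assignment $w\mapsto(k\mapsto\ell(kw))$ is a $(\g,K)$-map from $W$ to the densities on the sphere $M\backslash K$. Integration of densities is $G$-invariant.
\end{proof}

\section{Asymptotic behaviour of truncated averages}\label{sec3}

\subsection{The coefficients $\beta$ and $\kappa$}

If a state $v$ is convergent, then so is $v^K$, and $\eta(v^K)=\eta(v)$. We may therefore work with $K$-fixed states. For such a state put
\[
f_v(t):=\langle U(a_t)v,v\rangle .
\]
This function is real and even. It is additive over the components of $v$ in the different sectors, and $f_{q(\Omega)v}=q(L)\overline q(L)f_v$ for every polynomial $q$. By Theorem \ref{expansion}, it has an expansion in terms $t^ke^{-at}$ whose exponents lie in finitely many translates of $\N$.

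For a smooth even function $f$ with such an expansion, put
\[
N_f(r):=\int_0^rf(t)\sinh^dt\,dt .
\]
This has an expansion in terms $r^ke^{br}$. Let $\beta(f)$ be the coefficient of $r$ and let $\kappa(f)$ be the constant term. We call $f$ \textbf{integrable} if $f\sinh^d\in L^1(0,\infty)$. This happens exactly when all exponents of $f$ have real part greater than $d$. In that case $\beta(f)=0$ and $\kappa(f)=\I(f):=N_f(\infty)$. We will often use
\begin{equation}\label{green}
N_{Lf}(r)=f'(r)\sinh^dr .
\end{equation}

\begin{definition}
A $K$-fixed state $v$ is \textbf{critical} if $e^{dt}f_v(t)$ has a finite non-zero limit as $t\to\infty$. Its \textbf{sign} is the sign of that limit.
\end{definition}

\begin{lem}\label{reduce}
Let $u$ be a $K$-fixed vector in a sector other than the vacuum. Assume that $f_u$ has no term $t^ke^{-at}$ with $a\in d-2\N$ and $k\geq1$.
\begin{enumerate}
\item If $\beta(f_u)\neq0$, the sector contains a critical vector with the sign of $\beta(f_u)$.
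\item If $f_u$ has no exponent in $d-2\N$, the sector contains a convergent vector $v$ with $\eta(v)=\kappa(f_u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\mu(a)=a(a-d)$. The function $(L-\mu(a))(t^ke^{-at})$ involves only terms $t^le^{-at}$ with $l<k$ and terms with exponents $a+2,a+4,\dots$. Let $S$ be the finite set of numbers $a+2j\neq d$ of real part at most $d$, where $a$ is an exponent of $f_u$ and $j\in\N$. Its elements have positive real part, so $\mu$ does not vanish on $S$. Consider the real polynomial
\[
q(X)=\prod_{a\in S}\bigl(1-X/\mu(a)\bigr)^m\bigl(1-X/\overline{\mu(a)}\bigr)^m
\]
and put $v=q(\Omega)u$. For large $m$, the function $f_v$ is the sum of an integrable function and $R(t)e^{-dt}$, with $R$ a polynomial.

Write $q(X)^2=1+Xh(X)$. By \eqref{green},
\[
N_{f_v}(r)=N_{f_u}(r)+(h(L)f_u)'(r)\sinh^dr .
\]
Compare the terms of the form $r^k$. The hypothesis on $f_u$ is inherited by $h(L)f_u$, so the last summand contributes at most a constant. Hence $R=2^d\beta(f_u)$, which proves (1). In case (2) we have $\beta(f_u)=0$, and the last summand has no constant term. Thus $f_v$ is integrable and $\kappa(f_v)=\kappa(f_u)$.
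\end{proof}

\begin{lem}\label{opposite}
If two distinct sectors contain critical vectors of opposite signs, then their direct sum contains a ghost.
\end{lem}
\begin{proof}
Scale the vectors $v_\pm$ so that $f_\pm:=f_{v_\pm}$ satisfies $e^{dt}f_\pm(t)\to\pm2^d$. For $\lambda\in\R$ put $v=v_++v_-+\lambda\Omega v_+$. Then
\[
f_v=(f_++f_-)+2\lambda Lf_++\lambda^2L^2f_+ ,
\]
and the three summands are integrable. By \eqref{green}, $\I(Lf_+)=-d$ and $\I(L^2f_+)=0$. So $\eta(v)=\I(f_++f_-)-2d\lambda$, which is negative for large $\lambda$.
\end{proof}

\begin{lem}\label{oneterm}
Let $u$ be a $K$-fixed vector in a sector. Suppose that $f_u-\alpha x^{-a}$ is integrable, where $\alpha>0$ and $d-2<a<d$. Then the sector contains a convergent vector $v$ with
\[
\eta(v)=\I(f_u-\alpha x^{-a})-\alpha\,\frac{a+1}{d-a}\,\I(x^{-a-2}).
\]
\end{lem}
\begin{proof}
We have $Lx^{-a}=a(a-d)x^{-a}-a(a+1)x^{-a-2}$, and $\kappa(Lx^{-a})=0$ by \eqref{green}. This determines $\kappa(x^{-a})$ and shows that the right-hand side is $\kappa(f_u)$. Now apply Lemma \ref{reduce}(2).
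\end{proof}

\subsection{Two identical particles}

Let $\pi=\pi(Y,\Delta)$ and $\nu=d/2-\Delta$. Let $(e_i)$ be a real orthonormal basis of $E\subset V$. The vector $Q:=\sum_ie_i\otimes e_i\in\Sym^2V$ is $K$-fixed, and $f_Q=\tr A_\nu^2$.

\begin{prop}\label{MS}
Assume that $\cc$ is holomorphic at $-\nu$. For some constants $\alpha_j$,
\[
N_{f_Q}(r)=\sum_{0\leq j\leq\nu}\alpha_je^{2(\nu-j)r}+\beta_\nu r+\kappa_\nu+o(1),
\]
where
\[
\beta_z:=2^{1-d}\dim\sigma\cdot\cc(z)\cc(-z),\qquad
\kappa_z:=2^{-d}\dim\sigma\cdot\bigl(\cc(z)\cc'(-z)+\cc'(z)\cc(-z)\bigr).
\]
\end{prop}
\begin{proof}
Let $\iota\in\operatorname{End}_M(E)$ be the action of the reflection in $\varepsilon_0^\perp$. It anticommutes with the $Z_i$, and $\iota P=P$. Hence \eqref{radial} is preserved on replacing $e^{-t}$ by $-e^{-t}$ and $A$ by $\iota A$. The uniqueness of $\Phi_z$ gives $\iota\Gamma_j=(-1)^j\Gamma_j$, so $\tr(\Gamma_j(z)\Gamma_k(\zeta))=0$ for odd $j+k$. Therefore
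\[
\sinh^dt\,\tr(\Phi_z\Phi_\zeta)=e^{(z+\zeta)t}\Bigl(2^{-d}\dim\sigma+\sum_{j\geq1}\gamma_j(z,\zeta)e^{-2jt}\Bigr)
\]
with rational functions $\gamma_j$.

The terms of order zero in \eqref{radial} are symmetric for the trace form. Thus
\[
(z^2-\zeta^2)\,N_{\tr(A_zA_\zeta)}(r)=\sinh^dr\,\tr\bigl(A_z'A_\zeta-A_zA_\zeta'\bigr)(r).
\]
For generic $(z,\zeta)$ the right-hand side has no constant term. So $N_{\tr(A_zA_\zeta)}$ is obtained by integrating the expansion termwise, with no constant of integration. The terms $e^{\pm(z-\zeta)r}$ contribute
\[
2^{-d}\dim\sigma\;\frac{\cc(z)\cc(-\zeta)e^{(z-\zeta)r}-\cc(-z)\cc(\zeta)e^{(\zeta-z)r}}{z-\zeta},
\]
which tends to $\beta_zr+\kappa_z$ as $\zeta\to z$. For generic $z$, all other terms are regular at $\zeta=z$. Consequently there are meromorphic functions $\alpha_j$ and a $\delta>0$ such that, uniformly on a small circle centred at $\nu$,
\begin{equation}\label{circle}
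N_{\tr A_z^2}(r)=\sum_{0\leq j\leq\nu}\alpha_j(z)e^{2(z-j)r}+\beta_zr+\kappa_z+O(e^{-\delta r}).
\end{equation}

The left-hand side is entire in $z$, and $\beta_z,\kappa_z$ are holomorphic inside the circle. Suppose that some $\alpha_j$ has a pole at $\nu$, and let $m$ be the largest order of such a pole. Multiply \eqref{circle} by $(z-\nu)^{m-1}$ and integrate over the circle. A non-trivial linear combination of the $e^{2(\nu-j)r}$ with $j\leq\nu$ would then be $O(e^{-\delta r})$, which is impossible. So the $\alpha_j$ are holomorphic at $\nu$, and Cauchy's formula gives \eqref{circle} at $z=\nu$.
\end{proof}

\begin{cor}\label{two}
Let $\pi=\pi(Y,\Delta)$ and $\nu=d/2-\Delta$.
\begin{enumerate}
\item If $\cc(-\nu)$ is finite and non-zero, then $\Sym^2V$ contains a critical vector with the sign of $\cc(-\nu)$.
\item If $d$ is odd and $\Delta=p$, then $\Sym^2V$ contains a convergent vector $v$ such that $\eta(v)$ is non-zero and has the sign of $\Gamma(p-d/2)$.
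\end{enumerate}
\end{cor}
\begin{proof}
Since $f_Q=N_{f_Q}'/\sinh^d$, Proposition \ref{MS} shows that $f_Q$ satisfies the assumption of Lemma \ref{reduce}. As $\cc(\nu)>0$, this gives (1).

In case (2), $\nu=d/2-p$ is half an odd integer. By Lemma \ref{cfunction},
\[
\cc(-\nu)=0,\qquad \cc'(-\nu)=C'\,\Gamma(p-d/2)\prod_{i=1}^p(Y_i+p-i)^{-1}.
\]
Hence $\beta_\nu=0$, and the exponents of $f_Q$ of real part at most $d$ are even integers. None of them lies in $d-2\N$. Finally $\kappa(f_Q)=\kappa_\nu$, so Lemma \ref{reduce}(2) applies.
\end{proof}

\begin{rem}
For the massless scalar with $d=3$, the eigenvalues of $A_{1/2}$ are $4(x+2)/(3(x+1)^2)$, three times, and $4/(x+1)^2$. Direct integration gives
\[
N_{f_Q}(t)=\tfrac{16}3\bigl(x-2+4(x+1)^{-2}\bigr).
\]
The constant term $-32/3$ agrees with Proposition \ref{MS}.
\end{rem}

\begin{lem}\label{tempered}
Let $\pi$ be a species of weight $3/2$ with $d=3$, or the graviton with $d=4$. Then its two-particle sector contains a critical vector of positive sign.
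\end{lem}
\begin{proof}
In both cases $\pi$ is a constituent of a self-dual principal series, and all $K$-types are self-dual. Since $K$-types have multiplicity one, $\pi$ is self-dual. So there is an antiunitary $J$ commuting with $G$, and it preserves each $K$-type. We have $J^2=1$ on tensorial $K$-types and $J^2=-1$ on spinorial ones.

Let $(e_i)$ be an orthonormal basis of a $K$-type. The vector $u=\sum_ie_i\otimes Je_i$ is $K$-fixed, and it is symmetric or antisymmetric as the statistics require. Moreover
\[
f_u(t)=\sum_{i,j}|\langle\pi(a_t)e_i,e_j\rangle|^2 .
\]
All exponents of $f_u$ have real part at least $d$. The part of exponent $d$ is $R(t)e^{-dt}$, where $R$ is a sum of squared moduli of polynomials. It is non-zero because $\pi$ is not square-integrable. Thus $R$ has even degree $2k$ and positive leading coefficient.

Modulo integrable functions, $L$ acts on this part by $R\mapsto R''-dR'$. The polynomial $q$ in the proof of Lemma \ref{reduce} removes the other exponents of real part $d$ and preserves the leading term of $R$. Hence $\Omega^kq(\Omega)u$ is critical of positive sign.
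\end{proof}

\subsection{An odd number of gravitons}

In this subsection $d\geq6$, $\pi=\pi((2,2),2)$ and $A:=A_{d/2-2}$. The space $E$ consists of the algebraic Weyl tensors on $\R^{d+1}$. Its $M$-types $E_0,E_1,E_2$ have highest weights $(2,2)$, $(2,1)$, $(2)$ and dimensions
\[
n_0=\frac{d(d+1)(d+2)(d-3)}{12},\qquad n_1=\frac{d(d^2-4)}3,\qquad n_2=\frac{(d+2)(d-1)}2 .
\]
The reflection $\iota$ acts on $E_k$ by $(-1)^k$. Let $P_k$ be the projection onto $E_k$, and put
\[
\rho:=\frac{n_0}{\dim E}=\frac{d(d-3)}{(d+3)(d-2)}\geq\frac{d-2}{d+2}.
\]
With $\gamma=(d+5)/2$, define
\[
F_0={}_2F_1(1,\tfrac32;\gamma;y),\qquad F_1={}_2F_1(2,\tfrac32;\gamma;y),\qquad F_2={}_2F_1(2,\tfrac52;\gamma;y).
\]
For $d\geq7$ these functions are positive, increasing and $C^1$ on $[0,1]$. By Gauss's formula, the ratios $r_k:=F_k(1)/F_0(1)$ are
\[
r_0=1,\qquad r_1=\frac{d+1}{d-2},\qquad r_2=\frac{d(d+1)}{(d-2)(d-4)}>r_1^2 .
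\]

\begin{lem}\label{explicit}
For $d\geq7$ we have $A(t)=\sum_{k=0}^2x^{-2-k}F_k(y)P_k$.
\end{lem}
\begin{proof}
Write $-\sum_iZ_iP_jZ_i=\sum_km_{kj}P_k$. By parity, $m_{kj}=0$ unless $|k-j|=1$. The matrix $(n_km_{kj})$ is symmetric. The sum $\sum_jm_{kj}$ is the difference between the Casimir eigenvalue $4d$ of $K$ on $E$ and the eigenvalue of $C_M$ on $E_k$, which is $4d-4$, $3d-3$ or $2d$. Hence
\[
m_{01}=4,\qquad m_{10}=\frac{(d+1)(d-3)}{d-2},\qquad m_{12}=\frac{3(d-1)}{d-2},\qquad m_{21}=2d .
\]
For a function $\sum_kg_kP_k$, equation \eqref{radial} becomes
\begin{equation}\label{system}
Lg_k-\frac2{\sinh^2t}\sum_jm_{kj}(g_k-xg_j)=\lambda_kg_k,\qquad(\lambda_0,\lambda_1,\lambda_2)=(4-2d,\,3-d,\,0).
\end{equation}

The coefficients of $y^l$ in $F_0,F_1,F_2$ are $u_l$, $(l+1)u_l$ and $(l+1)(2l+3)u_l/3$, where $u_0=1$ and $(2l+d+5)u_{l+1}=(2l+3)u_l$. Also
\begin{multline*}
x^bL(x^{-b}y^l)=2l(2l+d-1)y^{l-1}-\bigl(b+(4l+d)(b+2l)\bigr)y^l\\+(b+2l)(b+2l+1)y^{l+1}.
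\end{multline*}
Comparing powers of $y$ shows that $g_k:=x^{-2-k}F_k(y)$ solves \eqref{system}.

By Theorem \ref{HC}, there is a $\lambda\in\R$ such that $A-\lambda\sum_kg_kP_k=:\sum_kB_kP_k$ is $o(e^{-2t})$. The system \eqref{system} has a regular singularity at $e^{-t}=0$, with indicial equations $a(a-d)=\lambda_k$. Their roots greater than $2$ are at least $d-2$. So $B_k$ and $B_k'$ are $O(t^Ne^{-(d-2)t})$ for some $N$.

Put $h_k=B_k/g_k$ and $T=\sinh^dt\,\sum_kn_kg_k^2h_kh_k'$. From \eqref{system},
\[
\frac{T'}{\sinh^dt}=\sum_kn_kg_k^2(h_k')^2+\frac{x}{\sinh^2t}\sum_{k,j}n_km_{kj}g_kg_j(h_k-h_j)^2\geq0 .
\]
We have $T(0)=0$. Since $g_k^2h_kh_k'=B_kB_k'-B_k^2g_k'/g_k$ and $g_k'/g_k$ is bounded, we also have $T(t)\to0$ as $t\to\infty$. Thus $T'=0$, and all $h_k$ equal one constant. It is zero because $h_0\to0$. Evaluation at $t=0$ gives $\lambda=1$.
\end{proof}

For a unit vector $u\in\Sym^nE$ and $\jj\in\{0,1,2\}^n$, put
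\[
w_\jj(u):=\|(P_{j_1}\otimes\dots\otimes P_{j_n})u\|^2,\qquad|\jj|:=j_1+\dots+j_n .
\]
These numbers sum to $1$. If $u$ is $\mathrm O(d+1)$-invariant, they vanish for odd $|\jj|$.

\begin{lem}\label{invariant}
Let $n=2s+3$ with $s\in\N$. There is an $\mathrm O(d+1)$-invariant unit vector $u\in\Sym^nE$ with
\[
w_{\mathbf 0}(u)\geq\rho^s\,\frac{3\rho-1}2>0 .
\]
If $n=3$, it also satisfies $w_{(0,0,2)}(u)=0$.
\end{lem}
\begin{proof}
Identify $\Sym^nE$ with the polynomials of degree $n$ in a Weyl tensor $W$. The invariants $W_{abcd}W_{cdef}W_{efab}$ and $W_{abcd}W_{aecf}W_{bedf}$ are linearly independent. To see this, take $W_{abcd}=k_{ab}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})$, where $k$ is symmetric with zero diagonal and zero row sums. The two invariants equal $4\sum k_{ab}^3$ and $\tr k^3$. If $k$ is supported on two pairs of indices, with entries $2$ within pairs and $-1$ across, their values are $96$ and $48$. For two triples, with entries $3$ and $-2$, they are $720$ and $1620$.

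By tracelessness and the Bianchi identity, an $\mathrm O(d)$-invariant which is quadratic in $W\in E_0$ and linear in a traceless symmetric tensor $S$ is a multiple of $S_{ij}W_{iklm}W_{jklm}$. Hence some invariant cubic $C$ of norm $1$ has $w_{(0,0,2)}(C)=0$. Every $\jj\neq\mathbf0$ with $w_\jj(C)\neq0$ then has at least two non-zero entries. By Schur's lemma, $\sum_{\jj:\,j_i\neq0}w_\jj(C)=1-\rho$ for each $i$. Therefore $2(1-w_{\mathbf0}(C))\leq3(1-\rho)$, which is the claim for $s=0$.

In general, let $u$ be proportional to $Q^sC$. The Laplacian of $C$ is an invariant linear form, so $C$ is harmonic. For the same reason its restriction to $E_0$ is harmonic. For a harmonic cubic in $N$ variables, the Fischer norm satisfies
\[
\|Q^sC\|^2=4^ss!\prod_{i=0}^{s-1}(N/2+3+i)\,\|C\|^2 .
\]
In each degree this norm is proportional to the tensor norm, and $P_0^{\otimes n}$ is restriction to $E_0$. Taking $N=n_0$ and $N=\dim E$ gives $w_{\mathbf0}(u)\geq\rho^sw_{\mathbf0}(C)$.
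\end{proof}

\begin{prop}\label{odd}
Let $d\geq6$.
\begin{enumerate}
\item If $d\equiv2\pmod4$, then $\Sym^{d/2}V$ contains a critical vector of positive sign.
\item If $d\equiv3\pmod4$, then $\Sym^{(d-1)/2}V$ contains a ghost.
\item If $d\equiv0\pmod4$, then $\Sym^{d/2-1}V$ contains a critical vector of negative sign.
\end{enumerate}
\end{prop}
\begin{proof}
In each case the number of gravitons has the form $n=2s+3$. Take $u$ as in Lemma \ref{invariant} and write $w_\jj=w_\jj(u)$. We have $f_u=\langle A^{\otimes n}u,u\rangle$, so $e^{2nt}f_u(t)\to\cc(d/2-2)^nw_{\mathbf0}>0$. This proves (1).

Now let $d\geq7$. Put $F_\jj=\prod_iF_{j_i}$ and $r_\jj=\prod_ir_{j_i}$. By Lemma \ref{explicit},
\[
f_u=x^{-2n}h(y),\qquad h(y)=\sum_{|\jj|\text{ even}}w_\jj(1-y)^{|\jj|/2}F_\jj(y),\qquad h(1)=w_{\mathbf0}F_0(1)^n .
\]

In case (2), apply Lemma \ref{oneterm} with $a=d-1$ and $\alpha=h(1)$. For even $J\geq2$, the beta integrals $I_J:=\I(x^{-a-J})$ satisfy $I_{J+2}/I_J=(J-1)/(d+J)$. Since $F_\jj(y)\leq F_\jj(1)$, we obtain a convergent vector $v$ with
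\[
\frac{\eta(v)}{F_0(1)^nI_2}\leq\sum_{\jj\neq\mathbf0}w_\jj\,r_\jj\frac{I_{|\jj|}}{I_2}-d\,w_{\mathbf0}.
\]

In case (3), $f_u=h(1)x^{2-d}-h'(1)x^{-d}+o(x^{-d})$, so the assumption of Lemma \ref{reduce} holds. Using $\sinh^dt\,dt=x^{d-1}(1-x^{-2})^{(d-1)/2}dx$, we find $\beta(f_u)=-h'(1)-\frac{d-1}2h(1)$. Since $F_0'(1)\geq0$,
\[
\frac{\beta(f_u)}{F_0(1)^n}\leq\sum_{|\jj|=2}w_\jj\,r_\jj-\frac{d-1}2\,w_{\mathbf0}.
\]

Put $\theta=d$ in case (2) and $\theta=(d-1)/2$ in case (3). Let $R$ bound the coefficients of the non-zero $w_\jj$ in the respective sum. It suffices to prove
\begin{equation}\label{goal}
R\,\frac{1-w_{\mathbf0}}{w_{\mathbf0}}<\theta .
\end{equation}

If $d=7$, then $n=3$ and $w_{\mathbf0}\geq17/50$. Up to order, the possible $\jj$ are $(0,1,1)$, $(1,1,2)$, $(0,2,2)$ and $(2,2,2)$. Their coefficients are $r_1^2$, $r_1^2r_2/9$, $r_2^2/9$ and $r_2^3/33$, where $r_1=8/5$ and $r_2=56/15$. We may take $R=64/25$, and the left-hand side of \eqref{goal} is less than $5$.

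If $d=8$, then $n=3$, $w_{\mathbf0}\geq9/22$ and $R=r_1^2=9/4$. The left-hand side is at most $13/4<7/2$.

Let $d\geq11$. We have $r_\jj\leq r_2^{|\jj|/2}$. In case (2), $|\jj|\leq d-1$, and for $J\leq d-3$,
\[
r_2\frac{I_{J+2}}{I_J}\leq\frac{d(d+1)}{(d-2)(2d-3)}<1 .
\]
So in both cases we may take $R=r_2<2.1$. Since $4s\leq d-7$,
\[
\rho^s\geq\exp\Bigl(-\frac{d-7}{d-2}\Bigr)\geq\frac1e\cdot\frac{d+3}{d-2},\qquad\frac{3\rho-1}2\geq\frac{d-4}{d+2}.
\]
Hence $w_{\mathbf0}\geq\frac{d-4}{e(d-2)}\geq\frac7{9e}>\frac27$. The left-hand side of \eqref{goal} is therefore less than $5.25$, while $\theta\geq5.5$.
\end{proof}

\subsection{The coefficient $\beta$ as an invariant form}

In this subsection $d=3$.

\begin{prop}\label{anomaly}
Let $\pi_1$ be a complementary series of weight at least $1$. Let $\pi_2$ be a complementary series of weight at least $1$, or a species of weight $3/2$. Assume that the weights are not both equal to $1$. For every $K$-fixed $v\in W:=V_1\otimes V_2$ we have $\beta(f_v)\leq0$. If $\beta(f_v)=0$, then $\kappa(f_v)=0$.
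\end{prop}
\begin{proof}
The parameters satisfy $\nu_1\in(0,\frac12]$ and $\nu_2\in(0,\frac12]\cup i\R$. The matrix coefficients of $W$ have exponents in $3\pm\nu_1\pm\nu_2+\N$, all of real part greater than $2$.

For $v,w\in W$, let $b(v,w)$ be the coefficient of $e^{-3t}$ in $\langle U(a_t)v,w\rangle$. Let $\kappa(v,w)$ be the constant term of the integral of $\langle U(g)v,w\rangle$ over $G_r:=\{k'a_tk:0\leq t\leq r\}$. For $K$-fixed $v$ we have $\beta(f_v)=b(v,v)/8$ and $\kappa(f_v)=\kappa(v,v)$.

The left-invariant vector field $X\in\g$ preserves $dg$. Applied to the function $k'a_tk\mapsto t$, it gives the $H$-component $\chi_X(k)$ of $\operatorname{Ad}(k)X$. By the divergence theorem,
\[
\int_{G_r}\langle U(g)Xv,w\rangle\,dg=\sinh^3r\int_K\chi_X(k)\,\langle U(a_r)kv,w^K\rangle\,dk .
\]
Taking constant terms gives
\begin{equation}\label{stokes}
\kappa(Xv,w)=\frac18\int_K\chi_X(k)\,b(kv,w^K)\,dk .
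\end{equation}
The representation $\pi_1$ is self-dual. By Schur's lemma, $W/\g W$ has dimension $1$ if $\pi_1\cong\pi_2$, and is zero otherwise.

If $\nu_1\neq\nu_2$, no exponent is an integer, so $b=0$. Since $W=\g W$, equation \eqref{stokes} gives $\kappa=0$.

Suppose that $\nu_1=\nu_2=\nu<\frac12$. Then no positive powers of $t$ occur in the expansions. For $Z\in\mathfrak n$,
\[
\langle U(a_t)v,Zw\rangle=-e^{-t}\langle U(a_t)Zv,w\rangle,\qquad\langle U(a_t)v,Hw\rangle=-\partial_t\langle U(a_t)v,w\rangle .
\]
As $2$ is not an exponent, $b(v,Zw)=0$ and $b(v,Hw)=3b(v,w)$. The value $b(v,w^K)$ is unchanged when $v$ is averaged over $M$. For $M$-fixed $v$, Lemma \ref{Frobenius} applies to $\overline{b(v,\cdot)}$. Hence
\[
b(v,w^K)=0\qquad\text{for all }v\in W,\ w\in\g W .
\]
By \eqref{stokes}, $\kappa$ vanishes on $\g W\times\g W$. Moreover, the Hermitian form $b(v^K,w^K)$ factors through $W/\g W$.

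If this quotient is non-zero, then $\pi_1\cong\pi_2$. In that case $b(Q,Q)<0$ by Proposition \ref{MS}, because $\cc(-\nu)<0$ by Lemma \ref{cfunction}. So the form is negative definite on $W/\g W$. A $K$-fixed $v$ with $b(v,v)=0$ therefore lies in $\g W$, and then $\kappa(v,v)=0$.
\end{proof}

The excluded case is that of two conformally coupled scalars.

\begin{lem}\label{conformal}
Let $\pi=\pi(\emptyset,1)$. Every convergent $v\in V\otimes V$ has $\eta(v)=0$.
\end{lem}
\begin{proof}
Let $v_0\in V$ be a $K$-fixed unit vector and put $\psi=(1+x)^{-1}$. By \eqref{spherical}, $f_{v_0\otimes v_0}=4\psi^2$. A direct computation gives
\begin{equation}\label{psi}
L\psi^k=k(k-3)\psi^k-2k(k-1)\psi^{k+1}.
\end{equation}
The $K$-types of $V$ are the spaces $V_l$ of spherical harmonics of degree $l$. So $(V\otimes V)^K$ has a basis of vectors $u_l\in V_l\otimes V_l$. Since $\g$ raises degrees by at most one, $\Omega^lu_0$ lies in the span of $u_0,\dots,u_l$. These vectors are linearly independent by \eqref{psi}. Hence $v^K=q(\Omega)(v_0\otimes v_0)$ for some polynomial $q$.

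By \eqref{psi}, a function $h(L)\psi^2$ is integrable exactly when $X(X+2)$ divides $h$. So $X(X+2)$ divides $q\overline q$. The real roots of $q\overline q$ have even multiplicity, so $q\overline q=Xh$ with $h$ still divisible by $X(X+2)$. Thus $f_{v^K}$ is $L$ applied to an integrable function, and $\eta(v)=0$ by \eqref{green}.
\end{proof}

\section{Positive and Negative Norms}\label{sec4}

We begin by extending Theorem \ref{MY} to weight $d$.

\begin{lem}\label{threshold}
Let $v$ be a convergent state whose non-zero components all lie in sectors of weight at least $d$. Then $\eta(v)\geq0$.
\end{lem}
\begin{proof}
Tensor each component with a $K$-fixed unit vector of $\pi(\emptyset,\epsilon)$, where $0<\epsilon<1$. Applying Theorem \ref{MY} and summing over the components gives
\[
\int_G\langle U(g)v,v\rangle\,\varphi_\epsilon(g)\,dg\geq0 .
\]
We have $|\varphi_\epsilon|\leq1$, and $\varphi_\epsilon\to1$ pointwise as $\epsilon\to0$. Dominated convergence finishes the proof.
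\end{proof}

\begin{prop}\label{alltempered}
A theory in which every species is tempered has no ghost.
\end{prop}
\begin{proof}
Let $v$ be convergent and $K$-fixed. Its vacuum component vanishes, since nothing else contributes the exponent $0$. Its one-particle components contribute a non-negative combination of tempered spherical functions. Unless this combination is zero, it has an exponent of real part $d/2$. The other sectors have weight at least $d$ and cannot cancel that exponent. So the one-particle components vanish, and Lemma \ref{threshold} applies.
\end{proof}

\begin{prop}\label{light}
Let $\pi=\pi(\emptyset,\Delta)$ with $\Delta<\min(2,d/3)$. Then $\Sym^nV$ contains a ghost for some $n\geq3$.
\end{prop}
\begin{proof}
Let $n$ be the largest integer with $a:=n\Delta<d$. Then $n\geq3$ and $d-2<a<d$. Let $u$ be the $n$-th tensor power of a $K$-fixed unit vector. By \eqref{spherical}, $f_u=x^{-a}F(y)^n$, where the $l$-th Taylor coefficient of $F$ is positive and $O(l^{-1-d/2+\Delta})$. Hence
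\[
0\leq F(1)^n-F(y)^n=O(x^{-\delta})\qquad\text{for every }\delta<\min(2,d-2\Delta).
\]
Since $d-a<\min(2,d-2\Delta)$, the function $f_u-F(1)^nx^{-a}$ is integrable. It is also non-positive, so Lemma \ref{oneterm} gives a ghost.
\end{proof}

\begin{thm}\label{sector2}
Let $d=3$. Some sector contains a ghost if and only if the theory contains $\pi(\emptyset,\Delta)$ with $\Delta<1$, or $\pi((j),1)$ with $j\geq1$.
\end{thm}
\begin{proof}
These species give ghosts by Proposition \ref{light} and Corollary \ref{two}(2), since $\Gamma(-\frac12)<0$.

Assume that they are absent. By Theorem \ref{dual}, every species is then tempered or a complementary series of weight at least $1$. In the vacuum and one-particle sectors, every convergent $K$-fixed vector is zero. Sectors of weight at least $3$ are covered by Lemma \ref{threshold}. Each remaining sector has two particles, neither in the discrete series and at least one complementary. By Proposition \ref{anomaly} and Lemma \ref{conformal}, its convergent vectors have $\eta=0$.
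\end{proof}

We conclude with the classification announced in Theorem \ref{main}.

\begin{thm}\label{main2}
A theory containing the graviton has no ghost if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $d\in\{3,4\}$ and every species is tempered;
\item[(b)] $d=3$ and every species is a discrete series or a complementary series of weight greater than $1$.
\end{enumerate}
For $d\geq5$ there is a ghost consisting of gravitons only. It can be chosen in one sector if $d$ is odd, and in the two-graviton sector if $d\equiv1\pmod4$.
\end{thm}
\begin{proof}
\emph{Sufficiency.} Case (a) is Proposition \ref{alltempered}. In case (b), let $v$ be convergent and $K$-fixed, with components $v_\alpha$ in the sectors. The vacuum component is zero, and
\[
\sum_\alpha\beta(f_{v_\alpha})=0,\qquad\eta(v)=\sum_\alpha\kappa(f_{v_\alpha}).
\]
A one-particle component contributes a multiple of some $\varphi_\Delta$ with $1<\Delta<\frac32$. This is an eigenfunction of $L$ with non-zero eigenvalue and no integer exponent, so $\beta=\kappa=0$ by \eqref{green}. A sector of weight greater than $3$ has $\beta=0$, and $\kappa\geq0$ by Theorem \ref{MY}. Every other sector consists of two complementary particles, so $\beta\leq0$ by Proposition \ref{anomaly}. As the sum of the $\beta$ vanishes, each of them vanishes. The same proposition then gives $\kappa=0$ in these sectors. Hence $\eta(v)\geq0$.

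\emph{Necessity for $d=3$.} Suppose that (a) and (b) fail. By Theorem \ref{sector2}, we may assume that all non-tempered species are complementary of weight at least $1$. There is at least one such species. Its parameter satisfies $0<\nu\leq\frac12$ and $\nu<\frac32-p$, so $\cc(-\nu)<0$. By Corollary \ref{two}(1), its two-particle sector contains a critical vector of negative sign.

Since (b) fails, the theory contains a species of weight $\frac32$ or the species $\pi(\emptyset,1)$. In the first case, Lemma \ref{tempered} gives a critical vector of positive sign. In the second, the third tensor power of the $K$-fixed vector is one. Lemma \ref{opposite} gives a ghost.

\emph{Necessity for $d=4$.} Suppose that the theory contains $\pi(Y,\Delta)$. If $p=0$ and $\Delta<\frac43$, Proposition \ref{light} applies. Otherwise $\nu\leq\frac23$ if $p=0$, and $\nu\leq1$ if $p=1$. Setting $Y_1=0$ when $p=0$, Lemma \ref{cfunction} gives
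\[
\cc(-\nu)=-\frac{C'}{\nu\,(Y_1+1-\nu)}<0 .
\]
So the two-particle sector of this species contains a critical vector of negative sign. The two-graviton sector contains one of positive sign by Lemma \ref{tempered}, and Lemma \ref{opposite} gives a ghost.

\emph{The case $d\geq5$.} If $d\equiv1\pmod4$, then $\Gamma(2-d/2)<0$, and Corollary \ref{two}(2) gives a two-graviton ghost. If $d\equiv3\pmod4$, Proposition \ref{odd}(2) gives a ghost with $(d-1)/2$ gravitons.

If $d$ is even, then $\nu=d/2-2$ is a positive integer, and the $\cc$-function of the graviton is
\[
\cc(z)=\frac{C'}{z(z+1)\cdots(z+\nu-1)\,(z+\nu+2)(z+\nu+3)} .
\]
Thus $\cc(-\nu)$ is finite and has sign $(-1)^{d/2}$. By Corollary \ref{two}(1), the two-graviton sector contains a critical vector of this sign. By Proposition \ref{odd}, parts (1) and (3), a sector with an odd number of gravitons contains one of the opposite sign. Lemma \ref{opposite} gives a ghost.
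\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.-M. Aubert and A. F. La Rosa, \emph{On Kazhdan--Yom Din asymptotic orthogonality for $K$-finite matrix coefficients of tempered representations}, arXiv preprint, 2023.

\bibitem{BB} M. W. Baldoni Silva and D. Barbasch, \emph{The unitary spectrum for real rank one groups}, Invent. Math. \textbf{72} (1983), 27--55.

\bibitem{Dix} J. Dixmier, \emph{Repr\'esentations int\'egrables du groupe de De Sitter}, Bull. Soc. Math. France \textbf{89} (1961), 9--41.

\bibitem{EKM} M. Eguchi, S. Koizumi and M. Mamiuda, \emph{The expressions of the Harish-Chandra $C$-functions of semisimple Lie groups $\mathrm{Spin}(n,1)$, $\mathrm{SU}(n,1)$}, J. Math. Soc. Japan \textbf{51} (1999), 955--985.

\bibitem{GM} D. Giulini and D. Marolf, \emph{A uniqueness theorem for constraint quantization}, Class. Quantum Grav. \textbf{16} (1999), 2489--2505.

\bibitem{Hig} A. Higuchi, \emph{Quantum linearization instabilities of de Sitter spacetime. II}, Class. Quantum Grav. \textbf{8} (1991), 1983--2004.

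\bibitem{Hin} K. Hinterbichler, \emph{De Sitter representations}, arXiv:2606.26221.

\bibitem{Hir} T. Hirai, \emph{On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. \textbf{38} (1962), 258--262.

\bibitem{Knapp} A. W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.

\bibitem{KR} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. \textbf{140} (1994), 1--80.

\bibitem{MM} D. Marolf and I. A. Morrison, \emph{Group averaging for de Sitter free fields}, Class. Quantum Grav. \textbf{26} (2009), 235003.

\bibitem{MY} D. Marolf and X. Yu, \emph{On the positivity of de Sitter group averaging}, arXiv:2610.24073.

\bibitem{Qiu} Y. Qiu, \emph{Generalized formal degree}, Int. Math. Res. Not. (2012), 239--298.

\bibitem{Wal} N. R. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.

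\bibitem{War} G. Warner, \emph{Harmonic Analysis on Semi-Simple Lie Groups II}, Springer, 1972.

\end{thebibliography}

\end{document}
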